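\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bw}{\mathbf w}
\newcommand{\bF}{\mathbf F}
\newcommand{\HS}{\mathit{HS}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nb}{\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[SNLS at and below critical regularities]
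{On the stochastic nonlinear Schr\"odinger equations\\ at and below critical regularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing mass-critical and energy-critical stochastic nonlinear Schr\"odinger equations on $\R^d$ with an additive noise. We prove that the energy-critical equation is globally well-posed in $H^1(\R^d)$ for every $d\ge3$, removing the restriction $d\le 6$ of Oh and Okamoto (2020). We then construct global dynamics for noises below the critical regularity. For spatially decaying noises we gain half a derivative when $d\ge4$, which is the most that local finiteness of the mass or energy permits, and a quarter of a derivative for the quintic equation on $\R^3$. Lastly, for any $s>0$, the energy-critical equation has global solutions for a Baire generic noise of regularity $H^s$.
\end{abstract}

\maketitle

\section{Introduction}

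\subsection{Stochastic nonlinear Schr\"odinger equations}

This paper concerns the defocusing stochastic nonlinear Schr\"odinger equation (SNLS) driven by an additive noise:
\begin{equation}\label{SNLS}
\begin{cases}
i\partial_tu+\Delta u=\N(u)+\phi\xi\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x)\in\R_+\times\R^d.
\end{equation}
Here $\N(u)=|u|^{p-1}u$, $\xi$ is a space-time white noise, and $\phi$ is a linear operator. We take
\[
p=1+\frac{4}{d-2k},\qquad k\in\{0,1\},
\]
so that the dilation symmetry of the deterministic equation (NLS) preserves the $\dot H^k$-norm. The case $k=0$, $d\ge1$ is \emph{mass-critical}, and the case $k=1$, $d\ge3$ is \emph{energy-critical}. By \cite{Dod} for $k=0$ and \cite{CKSTT,RV,V} for $k=1$ (see also \cite{TVZ}), NLS has a global solution $w$ for any data $w_0\in H^k$, and
\begin{equation}\label{det}
\|w\|_{L^q(\R;W^{k,r})}\le A(\|w_0\|_{H^k})
\end{equation}
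for each admissible pair $(q,r)$, with a non-decreasing function $A$.

Let $S(t)=e^{it\Delta}$, and let $W$ be the cylindrical Wiener process with $\partial_tW=\xi$. We interpret \eqref{SNLS} as
\begin{equation}\label{mild}
u(t)=S(t)u_0+\Psi(t)-i\int_0^tS(t-t')\N(u)(t')dt',
\qquad
\Psi(t)=-i\int_0^tS(t-t')\phi\,dW(t').
\end{equation}
The stochastic convolution $\Psi$ takes values in $H^s$ exactly when $\phi$ belongs to the Hilbert--Schmidt class $\HS(L^2;H^s)$.

The energy-subcritical problem was solved in $H^1$ by de Bouard and Debussche \cite{dBD}, and was studied below $H^1$ by Cheung, Li, and Oh \cite{CLO}. At the critical powers, Oh and Okamoto \cite{OO} proved global well-posedness in $H^k$ for $\phi\in\HS(L^2;H^k)$, provided that $d\le6$ when $k=1$. See \cite{LOT,LX} for the quintic equation on the torus and \cite{MR} for a local theory in $\dot H^1$. For a multiplicative noise, Zhang \cite{Z} obtained global solutions, conditionally on an energy bound when $k=1$ and $d>6$. For additive noises below the critical regularity, the results known to us are local in time; see Oh, Pocovnicu, and Wang \cite{OPW} and Cheung and Pocovnicu \cite{CP}.

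\subsection{Main results}

We first remove the restriction on the dimension.

\begin{theorem}\label{THM1}
Let $d\ge3$, $p=1+\frac4{d-2}$, and $\phi\in\HS(L^2;H^1)$. Then \eqref{SNLS} is globally well-posed in $H^1(\R^d)$: given $u_0\in H^1$, there is almost surely a unique solution in $C(\R_+;H^1)$.
\end{theorem}

Next, we turn to rougher noises. Let $\mathcal L^\alpha$ be the class of operators
\begin{equation}\label{class}
\phi=\jb{\nb}^{-\alpha}\jb{x}^{-b}\Phi,\qquad b>\tfrac d2,\quad \Phi\text{ bounded on }L^2.
\end{equation}
These are simply the bounded operators from $L^2$ into a weighted Sobolev space. We have $\mathcal L^\alpha\subset\HS(L^2;H^s)$ if and only if $\alpha>s+\frac d2$, so \cite{OO} requires $\alpha>k+\frac d2$.

\begin{theorem}\label{THM2}
\textup{(i) (mass-critical case).} Let $d\ge4$, $p=1+\frac4d$, and $\phi\in\mathcal L^\alpha$ with $\alpha>\frac{d-1}2$. Given $u_0\in L^2$, there is almost surely a global solution $u\in\Psi+C(\R_+;L^2)$ to \eqref{SNLS}, unique in $L^{p+1}_{\rm loc}(\R_+;L^{p+1})$.

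\smallskip\noindent
\textup{(ii) (energy-critical case).} Let $p=1+\frac4{d-2}$ and $\phi\in\mathcal L^\alpha$, where
\[
d\ge4\ \text{ and }\ \alpha>\tfrac{d+1}2,\qquad\text{or}\qquad d=3\ \text{ and }\ \alpha>\tfrac94.
\]
Given $u_0\in H^1$, there is almost surely a unique solution to \eqref{SNLS} in $\Psi+C(\R_+;H^1)$.
\end{theorem}

In both theorems the solution is adapted, and $u-\Psi\in C([0,T];H^k)$ depends continuously on $u_0\in H^k$ for every $T$.

For $d\ge4$, Theorem \ref{THM2} includes noises with $\Psi(t)\notin H^{k-\frac12+\eps}$, for any $\eps>0$. Its range of $\alpha$ is optimal in the following sense. If $\Phi=\mathrm{Id}$ and $\alpha\le k+\frac{d-1}2$, then $\Psi(t)\notin H^k_{\rm loc}$ almost surely (Lemma \ref{LEM:Psi}). In the mass-critical case, there is then no solution in $L^{p+1}_{t,x}$ on any time interval, since such a solution would lie in $\Psi+C_tL^2$.

Our last result assumes no spatial decay and reaches lower regularities, for a generic $\phi$.

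\begin{theorem}\label{THM3}
Let $k=0$, $d\ge1$, and $s>-\frac1{d+2}$, or let $k=1$, $d\ge3$, and $s>0$. There is a dense $G_\delta$ set $\mathcal O\subset\HS(L^2;H^s)$ such that, for every $\phi\in\mathcal O$ and every $u_0\in H^k$, \eqref{SNLS} almost surely has a global solution, unique in the space $X_{\rm loc}$ of Section \ref{SEC:2}.
\end{theorem}

A generic element of $\HS(L^2;H^s)$ belongs to no $\HS(L^2;H^{s'})$ with $s'>s$. When $k=1$, the norm of $\HS(L^2;L^2)$ is invariant under the scaling of \eqref{SNLS}, so $s>0$ is the whole subcritical range for the noise.

As in \cite{BOP,OO}, we compare $u$ with solutions of NLS on short intervals. We do so in an exotic Strichartz space, following Tao and Visan \cite{TV}; see Marsden \cite{Mar} for random initial data in $d>6$. Our difference estimate needs a full derivative only on the reference solution, which lets the noise be rough. For Theorem \ref{THM2} with $d\ge4$, we combine local smoothing for $\Psi$ with a Gronwall argument for a modified energy. Such arguments come from the random data theory \cite{BT,KMV,OOP,SSW}, and local smoothing was used in the local theory of a rough SNLS in \cite{DST}.

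This argument gives no gain for $d=3$. There we use a different idea. At each frequency, the nonlinear part of the solution is generated mostly on a sparse set of space-time cells. It therefore lies in a set of small Gaussian width and cannot correlate strongly with the noise.

\begin{remark}
One would like Theorem \ref{THM3} to hold for \emph{every} $\phi\in\HS(L^2;H^s)$. We do not prove this for any $s<k$. We also leave open the range $2<\alpha\le\frac94$ for $d=3$ in Theorem \ref{THM2}\,(ii), and the dimensions $d\le3$ in Theorem \ref{THM2}\,(i).
\end{remark}

\section{Preliminary results}\label{SEC:2}

We write $(f,g)=\mathrm{Re}\int f\bar g\,dx$ and $(f,g)_{H^k}=(f,g)+k(\nb f,\nb g)$. For $N=1,2,4,\dots$, let $P_N$ and $P_{\le N}$ be smooth radial Littlewood--Paley projections, with $P_1=P_{\le1}$. We set
\[
\I_{t_0}F(t)=-i\int_{t_0}^tS(t-t')F(t')dt',\qquad \I=\I_0 .
\]
A pair $(q,r)$ is admissible if $2\le q,r\le\infty$, $\frac2q+\frac dr=\frac d2$, and $(q,r,d)\neq(2,\infty,2)$. For admissible pairs we have the Strichartz estimates \cite{KT}
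\[
\|S(t)f\|_{L^q_tL^r_x}\les\|f\|_{L^2},\qquad \|\I_{t_0}F\|_{L^q_tL^r_x\cap C_tL^2_x}\les\|F\|_{L^{\wt q'}_tL^{\wt r'}_x}.
\]

\subsection{Function spaces}

If $k=0$, set $q=a=\rho=r=m=\frac{2(d+2)}d$. If $k=1$, fix $0<\sigma\le\frac1d$ and set
\[
\frac1q=\frac{(d-2)\sigma}{2d},\quad \frac1a=\frac12-\frac\sigma d,\quad
\frac1\rho=\frac12-\frac1d+\frac{2\sigma}{d^2},\quad \frac1r=\frac1\rho-\frac\sigma d,\quad\frac1m=\frac1r+\frac1d.
\]
In both cases $(q,m)$ and $(a,\rho)$ are admissible, $2<m\le\rho\le r$, $2<a\le q$, $p<q$, $\rho\ge\frac{2(d+2)}d$, and
\begin{equation}\label{exp}
\frac1{\rho'}=\frac1\rho+\frac{p-1}r,\qquad \frac1{a'}=\frac1a+\frac{p-1}q.
\end{equation}
Let $f_h=f(\cdot+h)$ and $\delta_hf=f_h-f$. Put $B_\ell=L^\ell$ if $k=0$. If $k=1$, let $B_\ell$ be the Besov space $B^\sigma_{\ell,m}$, normed by
\[
\|f\|_{B_\ell}=\|f\|_{L^\ell}+\bigg(\int_{\R^d}\|\delta_hf\|_{L^\ell}^m\frac{dh}{|h|^{d+\sigma m}}\bigg)^{\frac1m}.
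\]
Since $2\le m\le r$, Sobolev's embedding gives $W^{k,m}\subset B_\rho\subset L^r$. For an interval $I$, define
\[
X(I)=L^q(I;B_\rho),\qquad V(I)=L^q(I;W^{k,m})\subset X(I).
\]
We write $X_{\rm loc}$ for the functions that lie in $X([0,T])$ for all $T$. The dispersive estimate $\|S(t)\|_{L^{\rho'}\to L^\rho}\les|t|^{-2/a}$, \eqref{exp}, and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{Duh}
\|\I_{t_0}F\|_{L^q(I;L^\rho)}\les\|F\|_{L^{q/p}(I;L^{\rho'})},\qquad
\|\I_{t_0}F\|_{X(I)}\les\|F\|_{L^{q/p}(I;B_{\rho'})}.
\end{equation}

\begin{lemma}\label{LEM:N}
We have
\begin{align}
\|\N(f)-\N(g)\|_{L^{\rho'}}&\les(\|f\|_{L^r}+\|g\|_{L^r})^{p-1}\|f-g\|_{L^\rho},\label{N1}\\
\|\N(f)\|_{B_{\rho'}}&\les\|f\|_{L^r}^{p-1}\|f\|_{B_\rho},\label{N2}\\
\|\N(w+e)-\N(w)\|_{B_{\rho'}}&\les(\|w\|_{W^{k,m}}+\|e\|_{B_\rho})^{p-1}\|e\|_{B_\rho}.\label{N3}
\end{align}
\end{lemma}

\begin{proof}
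H\"older's inequality gives \eqref{N1}, and taking $g=0$ and $g=f_h$ gives \eqref{N2}. It remains to bound the difference seminorm in \eqref{N3} when $k=1$. Write $\delta_h\big(\N(w+e)-\N(w)\big)=A_1+A_2$, where
\[
A_1=\N(w_h+e_h)-\N(w_h+e),\qquad A_2=\int_0^1\big(\N'(w_h+\theta e)-\N'(w+\theta e)\big)e\,d\theta
\]
and $\N'$ is the real differential. The term $A_1$ is handled by \eqref{N1}. If $p\ge2$, then $|A_2|\les(|w|+|w_h|+|e|)^{p-2}|e||\delta_hw|$, and H\"older's inequality suffices.

If $p<2$, then $|A_2|\les|e||\delta_hw|^{p-1}$. Since $m\ge\rho'$, Minkowski's inequality bounds the contribution of $A_2$ by $\|eG\|_{L^{\rho'}}$, where
\[
G(x)^m=\int|\delta_hw(x)|^{m(p-1)}\frac{dh}{|h|^{d+\sigma m}}.
\]
We now argue as in the chain rule for H\"older continuous functions in \cite{V}. Let $\gamma=\max(1,m(p-1))<m$ and $\mathcal M_\gamma f=(\mathcal M|f|^\gamma)^{1/\gamma}$, where $\mathcal M$ is the maximal function. From $|\delta_hw(x)|\le|h|\int_0^1|\nb w(x+\theta h)|d\theta$ we get, for almost every $x$,
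\[
\bigg(R^{-d}\int_{|h|\le R}|\delta_hw(x)|^\gamma dh\bigg)^{\frac1\gamma}\les\min\big(\mathcal M_\gamma w(x),\,R\,\mathcal M_\gamma\nb w(x)\big).
\]
Summing over dyadic $R$ and using $0<\sigma<p-1$ yields $G\les(\mathcal M_\gamma w)^{p-1-\sigma}(\mathcal M_\gamma\nb w)^\sigma$. Since $\frac1{\rho'}=\frac{p-\sigma}r+\frac\sigma m$, we conclude that $\|eG\|_{L^{\rho'}}\les\|e\|_{L^r}\|w\|_{L^r}^{p-1-\sigma}\|\nb w\|_{L^m}^\sigma$.
\end{proof}

\subsection{The stochastic convolution}

Let $W=\sum_n\beta_ne_n$. Here $\{e_n\}$ is an orthonormal basis of $L^2$, and the real and imaginary parts of the $\beta_n$ are independent standard Brownian motions for a filtration satisfying the usual conditions.

\begin{lemma}\label{LEM:Psi}
Let $T>0$.

\noindent\textup{(i)} If $\phi\in\HS(L^2;H^s)$, then $\Psi\in C(\R_+;H^s)$ almost surely. Moreover,
\[
\E\|\Psi\|_{C([0,T];H^s)}+\E\|\Psi\|_{L^n([0,T];W^{s,\ell})}\les_T\|\phi\|_{\HS(L^2;H^s)}
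\]
for $n<\infty$ and $2\le\ell<\infty$, with $\ell\le\frac{2d}{d-2}$ if $d\ge3$.

\noindent\textup{(ii)} Let $s>-\frac1{d+2}$ if $k=0$, and $s>\sigma$ if $k=1$. Then $\E\|\Psi\|_{X([0,T])}\les_T\|\phi\|_{\HS(L^2;H^s)}$.

\noindent\textup{(iii)} Let $d\ge3$ and $\phi\in\mathcal L^\alpha$. If $\mu$ is radial, $|\mu|\le1$, and $\mu$ is supported in $\{\jb{\xi}\sim N\}$, then
\begin{equation}\label{var}
\int_\R\sum_n|S(t)\mu(D)\phi e_n(x)|^2dt\les N^{d-1-2\alpha}\jb{x}^{1-d}.
\end{equation}
If $\alpha>k+\frac{d-1}2$, then $\Psi\in C(\R_+;W^{k,\ell})$ almost surely for $\frac{2d}{d-1}<\ell\le\infty$.

\noindent\textup{(iv)} If $\Phi=\mathrm{Id}$ in \eqref{class} and $\alpha\le k+\frac{d-1}2$, then for each $t>0$ we have $\Psi(t)\notin H^k_{\rm loc}$ almost surely.
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemma 2.2]{OO}; see also \cite{OPW}. It implies (ii) for $k=1$.

Set $\mathcal V_N^2=\int_0^T\sum_n|S(t)P_N\phi e_n|^2dt$. Since $P_N\Psi(t,x)$ is Gaussian,
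\begin{equation}\label{gauss}
\|P_N\Psi(t)\|_{L^n(\Omega;L^\ell)}\les\|\mathcal V_N\|_{L^\ell},\qquad t\le T,\quad 2\le \ell,n<\infty.
\end{equation}
Polar coordinates and Plancherel's theorem in time give
\begin{equation}\label{Pl}
\int_\R|S(t)f(x)|^2dt=c\int_0^\infty\bigg|\int_{\mathbb S^{d-1}}e^{i\lambda x\cdot\theta}\widehat f(\lambda\theta)d\theta\bigg|^2\lambda^{2d-3}d\lambda.
\end{equation}
The Stein--Tomas theorem (trivial for $d=1$) then gives $\|S(t)P_Nf\|_{L^\ell_xL^2_t}\les N^{-\frac1{d+1}}\|f\|_{L^2}$ for $\ell=\frac{2(d+1)}{d-1}$ and $N\ge2$. Interpolating on $[0,T]$ with the trivial bound for $\ell=2$, we obtain $\|\mathcal V_N\|_{L^{2(d+2)/d}}\les_TN^{-\frac1{d+2}}\|P_N\phi\|_{\HS(L^2;L^2)}$. For $N=1$ this is Bernstein's inequality. This proves (ii) for $k=0$.

For (iii), let $K(t,\cdot)$ be the kernel of $S(t)\mu(D)\jb{\nb}^{-\alpha}$. By \eqref{Pl} and the decay $|x|^{-\frac{d-1}2}$ of the Fourier transform of the sphere, $\int|K(t,x)|^2dt\les N^{d-1-2\alpha}|x|^{1-d}$. Since
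\[
\sum_n|S(t)\mu(D)\phi e_n(x)|^2\les\int|K(t,x-y)|^2\jb{y}^{-2b}dy
\]
and $2b>d$, we obtain \eqref{var}. By \eqref{gauss}, the equation for $P_N\Psi$, and Bernstein's inequality,
\[
\|P_N\Psi(t)-P_N\Psi(t')\|_{L^n(\Omega;L^\ell)}\les_T\min\big(N^{\frac{d-1}2-\alpha},N^C|t-t'|^{\frac12}\big)
\]
for $\frac{2d}{d-1}<\ell<\infty$. Interpolate between the two bounds and apply Kolmogorov's criterion with $n$ large. This gives $\E\|P_N\Psi\|_{C([0,T];L^\ell)}\les N^{\frac{d-1}2-\alpha+\eps}$ for any $\eps>0$. Bernstein's inequality extends this to $\ell=\infty$, and we sum in $N$.

For (iv), take non-zero $\chi\in C_c^\infty$ and $\varphi$ with $\widehat\varphi\in C_c^\infty$, so that $\chi\varphi\neq0$. By Plancherel's theorem, $\int\|\Gamma(e^{ix\cdot\zeta}\jb{x}^b\varphi)\|^2d\zeta\les\|\Gamma\|_{\HS}^2$ for any operator $\Gamma$ on $L^2$ with values in a Hilbert space. By Galilean invariance,
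\[
\|\chi S(t')\jb{\nb}^{-\alpha}(e^{ix\cdot\zeta}\varphi)\|_{H^k}\gtrsim|\zeta|^{k-\alpha}
\]
for large $|\zeta|$ and $0\le t'\le c|\zeta|^{-1}$. Hence
\[
\E\|\chi\Psi(t)\|_{H^k}^2=2\int_0^t\|\chi S(t')\phi\|_{\HS(L^2;H^k)}^2dt'\gtrsim\int_{|\zeta|\gg1}|\zeta|^{2k-2\alpha-1}d\zeta=\infty.
\]
The Gaussian zero-one law and Fernique's theorem give the claim.
\end{proof}

\section{Critical NLS with a perturbation}

\subsection{Pathwise theory}

In Lemma \ref{LEM:LWP} and Proposition \ref{PROP:cond}, $\Psi$ may be any function in $X_{\rm loc}$.

\begin{lemma}\label{LEM:LWP}
Let $u_0\in H^k$ and $\Psi\in X_{\rm loc}$.

\noindent\textup{(i)} There is a maximal time $T^*>0$ and a unique solution $u$ of \eqref{mild} lying in $X([0,T])$ for all $T<T^*$. If $T^*<\infty$, then $\|u\|_{X([0,T^*))}=\infty$. If $\Psi$ is adapted, then so is $u$, and $T^*$ is a stopping time.

\noindent\textup{(ii)} Let $T<T^*$ and $\Psi\in L^a([0,T];W^{k,\rho})$. Then $u-\Psi$ lies in $C([0,T];H^k)$ and in $L^{\wt q}([0,T];W^{k,\wt r})$ for every admissible $(\wt q,\wt r)$. These norms are controlled by $T$, $\|u_0\|_{H^k}$, $\|u\|_X$, and $\|\Psi\|_{L^aW^{k,\rho}}$. The map $u_0\mapsto u-\Psi\in C([0,T];H^k)$ is continuous.
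\end{lemma}

\begin{proof}
(i) Let $\eta$ be small, $I=[t_0,t_1]$, and $\|f\|_{X(I)}\le\eta$. The ball of radius $2\eta$ in $X(I)$ is complete for the metric of $L^q(I;L^\rho)$. By \eqref{Duh}, \eqref{N1}, and \eqref{N2}, the map $u\mapsto f+\I_{t_0}\N(u)$ is a contraction on this ball; compare \cite{CW}. The same difference estimate on short intervals gives uniqueness in $X$.

Starting from $\tau_0=0$, apply this with $f_j=S(t)u_0+\Psi+\I(\mathbf 1_{[0,\tau_j]}\N(u))$, up to the first time $\tau_{j+1}$ at which $\|f_j\|_{X([\tau_j,\tau_{j+1}])}=\eta$. Each completed step has $\|u\|_{X([\tau_j,\tau_{j+1}])}\ge\eta/2$. Thus $T^*=\lim\tau_j$ satisfies the blowup alternative. For adapted $\Psi$, the $\tau_j$ are stopping times and the Picard iterates are adapted.

(ii) We have $u\in L^aL^\rho$, since $a\le q$. By \eqref{exp} and \eqref{N1},
\[
\|\delta_h\N(u)\|_{L^{a'}L^{\rho'}}\les\|u\|_{L^qL^r}^{p-1}\|\delta_hu\|_{L^aL^\rho}.
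\]
Divide $[0,T]$ into intervals on which $\|u\|_{L^qL^r}$ is small. When $k=1$, the Strichartz estimates give $\|\delta_hu\|_{L^aL^\rho}\le C|h|$. Thus, for both values of $k$, $u\in L^aW^{k,\rho}$ and $\N(u)\in L^{a'}W^{k,\rho'}$. Another application of the Strichartz estimates gives the bounds.

By subdivision, it suffices to prove continuity on an interval where $\|S(t)u_0+\Psi\|_X\le\eta/2$. Let $u_{0,n}\to u_0$ in $H^k$. The contraction gives $\|u_n\|_X\le2\eta$ for large $n$, and $u_n\to u$ in $L^qL^\rho$. This settles $k=0$. For $k=1$, write
\[
\nb(\N(u_n)-\N(u))=\N'(u_n)\nb(u_n-u)+(\N'(u_n)-\N'(u))\nb u .
\]
The first term is absorbed in the Strichartz estimate. The second tends to $0$ in $L^{a'}L^{\rho'}$. Indeed, by the uniform bound in $L^qL^r$ we may replace $\nb u$ by a bounded function of compact support, and then use that $u_n\to u$ in $L^qL^{\ell}_{\rm loc}$ for every $\ell<r$.
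\end{proof}

\begin{lemma}[Perturbation lemma]\label{LEM:pert}
Given $A>0$, there are $\eps_0(A)>0$ and $C(A)$ with the following property. Let $I=[t_0,t_1]$, and suppose that $u\in X(I)$ and $w\in V(I)$ solve
\[
w=f+\I_{t_0}\N(w),\qquad u=f+g+\I_{t_0}\N(u),
\]
where $\|w\|_{V(I)}\le A$ and $\|g\|_{X(I)}\le\eps_0$. Then $\|u-w\|_{X(I)}\le C(A)\|g\|_{X(I)}$.
\end{lemma}

\begin{proof}
Divide $I$ into $J=J(A)$ consecutive intervals $I_j$ with $\|w\|_{V(I_j)}\le\eta$, and set $x_j=\|u-w\|_{X(I_j)}$. By \eqref{Duh} and \eqref{N3},
\[
x_j\le\|g\|_{X(I)}+C\sum_{i\le j}(\eta+x_i)^{p-1}x_i.
\]
The same holds with $I_j$ replaced by any of its initial segments. Choose $\eta$ with $C(2\eta)^{p-1}\le\frac12$, and let $\eps_0=2^{-J-1}\eta$. A continuity argument and induction give $x_j\le2\|g\|_X+\sum_{i<j}x_i\le2^j\|g\|_X$.
\end{proof}

\begin{proposition}\label{PROP:cond}
Let $u\in X([0,T])$ solve \eqref{mild}, with $\|u-\Psi\|_{C([0,T];H^k)}\le R$ and $\|\Psi\|_{X([0,T])}\le R$. Then $\|u\|_{X([0,T])}\le C(R)$.
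\end{proposition}

\begin{proof}
Let $A=A(R)$ be given by \eqref{det} for the pair $(q,m)$. Divide $[0,T]$ into at most $1+(R/\eps_0(A))^q$ intervals $I=[t_0,t_1]$ with $\|\Psi\|_{X(I)}\le\eps_0(A)$. On each, let $w$ solve NLS with $w(t_0)=(u-\Psi)(t_0)$. Apply Lemma \ref{LEM:pert} with $f=S(t-t_0)w(t_0)$ and $g=\Psi$.
\end{proof}

\subsection{A criterion for global existence}

We treat two cases together:
\begin{itemize}
\item[(A)] $\phi\in\HS(L^2;H^k)$, and we set $z=0$;
\item[(B)] $d\ge3$ and $\phi\in\mathcal L^\alpha$ with $\alpha>k+\frac{d-1}2$, and we set $z=\Psi$.
\end{itemize}
By Lemma \ref{LEM:Psi}, both parts of Lemma \ref{LEM:LWP} apply; in case (B), note that $\rho\ge\frac{2(d+2)}d>\frac{2d}{d-1}$. Put $v=u-z$ and, for $t<T^*$,
\begin{gather*}
\EE(t)=\frac12\|v(t)\|_{H^k}^2+\frac k{p+1}\|u(t)\|_{L^{p+1}}^{p+1},\qquad \Lambda(t)=1+\sup_{[0,t]}\EE,\\
\D(t)=\int_0^t(z,i\N(u))_{H^k}dt'.
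\end{gather*}
The following identity is proved in Appendix \ref{SEC:A}.

\begin{lemma}\label{LEM:Ito}
On $[0,T^*)$ we have $\EE(t)=\EE(0)+\D(t)+\mm(t)+\int_0^t\mathfrak q\,dt'$. Here $\mm$ is a continuous local martingale with $\mm(0)=0$ and $\frac d{dt}\jb{\mm}\le C\Lambda^2$, and $0\le\mathfrak q\le C\Lambda$. The constant $C$ depends only on $d$ and $\phi$.
\end{lemma}

\begin{proposition}\label{PROP:crit}
Let $T>0$. Suppose that there are an almost surely finite $K_\omega$ and a continuous local martingale $\wt\mm$ on $[0,T^*)$, with $\wt\mm(0)=0$ and $\frac d{dt}\jb{\wt\mm}\le C\Lambda^2$, such that
\begin{equation}\label{crit}
\D(t)\le\wt\mm(t)+\frac12\Lambda(t)+K_\omega\bigg(1+\int_0^t\Lambda\,dt'\bigg),\qquad t<\min(T,T^*).
\end{equation}
Then $T^*>T$ almost surely. In case \textup{(A)}, we have $T^*=\infty$ almost surely, and $\E\Lambda(T)^2$ is bounded in terms of $T$, $\phi$, and an upper bound for $\|u_0\|_{H^k}$.
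\end{proposition}

\begin{proof}
Fix $K,j\ge1$. Let $\tau$ be the minimum of $T$, $\tau_j$, the first time that $\Lambda\ge j$, and the first time that \eqref{crit} fails with $K$ in place of $K_\omega$. For $t\le\tau$, Lemma \ref{LEM:Ito} gives
\[
\Lambda(t)\le2(1+\EE(0)+K)+2(K+C)\int_0^t\Lambda\,dt'+2\sup_{[0,t]}|\mm+\wt\mm|.
\]
Squaring and using Doob's and Gronwall's inequalities, we bound $\E\Lambda(\tau)^2$ uniformly in $j$. By Fatou's lemma, $\Lambda$ is almost surely bounded on $[0,\min(T,T^*))$ on the event $\{K_\omega\le K\}$. Since $K$ is arbitrary, this holds almost surely. Hence $u-\Psi$ is bounded in $H^k$ on this interval, and Proposition \ref{PROP:cond} and the blowup alternative give $T^*>T$. In case (A) we have $\D=0$, so we may take $\wt\mm=0$ and $K=1$.
\end{proof}

\section{Mass-critical case}

\begin{proof}[Proof of Theorem \ref{THM2}\,\textup{(i)}]
We are in case (B) with $k=0$ and $p\le2$. Let $\ell=\frac{2d}{d-4}$, with $\ell=\infty$ if $d=4$. By H\"older's inequality and Lemma \ref{LEM:Psi}\,(iii), for $t<\min(T,T^*)$,
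\[
|(z,i\N(u))|\les\|v\|_{L^2}^p\|z\|_{L^\ell}+\|z\|_{L^{p+1}}^{p+1}\le K_\omega\Lambda.
\]
Thus \eqref{crit} holds with $\wt\mm=0$ for every $T$, and $u$ is global. The remaining assertions follow from Lemma \ref{LEM:LWP}.
\end{proof}

\section{Energy-critical case}

\subsection{Proof of Theorem \ref{THM1} and of Theorem \ref{THM2}\,(ii) for $d\ge4$}

In case (A), global existence is contained in Proposition \ref{PROP:crit}. In case (B) with $d\ge4$, let $\ell=\frac{2d}{d-4}$ again. Then
\[
|(z,i\N(u))_{H^1}|\les\|u\|_{L^{p+1}}^p\|z\|_{L^{p+1}}+\|u\|_{L^{p+1}}^{p-1}\big(\|\nb v\|_{L^2}\|\nb z\|_{L^\ell}+\|\nb z\|_{L^{p+1}}^2\big).
\]
Since $\|u\|_{L^{p+1}}^{p-1}\les\Lambda^{2/d}$ and $\frac2d+\frac12\le1$, the right-hand side is at most $K_\omega\Lambda$. So Proposition \ref{PROP:crit} applies.

It remains to prove uniqueness in $\Psi+C_tH^1$. We use the standard argument (see \cite{CKSTT}), which works for all $d\ge3$. Two solutions $u_1,u_2$ in this class lie in $C([0,T];L^{\frac{2d}{d-2}})$. By the endpoint Strichartz estimate, $u_1-u_2\in Y:=L^\infty_tL^2_x\cap L^2_tL_x^{\frac{2d}{d-2}}$. By continuity in time, $|u_1|^{p-1}+|u_2|^{p-1}$ is the sum of a bounded function and a function that is small in $L^\infty_tL^{d/2}_x$. On an interval $I$ at whose left endpoint $u_1=u_2$, we get $\|u_1-u_2\|_Y\le(\frac12+C|I|)\|u_1-u_2\|_Y$. Hence $u_1=u_2$. \qed

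\subsection{Proof of Theorem \ref{THM2}\,(ii) for $d=3$}

We begin with a consequence of Gaussian concentration.

\begin{lemma}\label{LEM:width}
Let $Z$ be a centered Gaussian vector in a separable real Hilbert space, and set $G(g)=(g,Z)$. Let $\RR$ be a bounded set, and let $H_1,\dots,H_J$ be subspaces of dimension at most $n$. Suppose that $\G\subset\bigcup_i(H_i+\RR)$ is bounded and that $\E G(g)^2\le\varsigma^2$ on $\G$. Then
\[
\E\sup_\G|G|\le\E\sup_\RR|G|+C\varsigma\big(\sqrt n+\sqrt{\log 2J}\big).
\]
\end{lemma}

\begin{proof}
Fix $i$. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto $G(H_i)$, and let $\{\gamma_j\}$ be an orthonormal basis of $G(H_i)$. If $g\in\G$ and $g-g'\in H_i$ with $g'\in\RR$, then
\[
G(g)=\Pi G(g)+(1-\Pi)G(g'),\qquad |\Pi G(g)|\le\varsigma\Big(\sum_j\gamma_j^2\Big)^{1/2}.
\]
The processes $\Pi G$ and $(1-\Pi)G$ are independent and centered. By Jensen's inequality, $\E\sup_\RR|(1-\Pi)G|\le\E\sup_\RR|G|$. So the supremum of $|G|$ over $\G\cap(H_i+\RR)$ has mean at most $\E\sup_\RR|G|+\varsigma\sqrt n$. By the Borell--Tsirelson--Ibragimov--Sudakov inequality \cite{Led}, it exceeds its mean by $\lambda$ with probability at most $e^{-\lambda^2/2\varsigma^2}$. A union bound over $i$ completes the proof.
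\end{proof}

Now let $d=3$, $p=5$, and $\alpha>\frac94$, and fix $T$. We are in case (B). Set $y=\I\N(u)=v-S(t)u_0$, so that $\|y\|_{H^1}\les\Lambda^{1/2}$. Apply Ito's product rule to $(y,P_{\le N}z)_{H^1}$; the terms with $i\Delta$ cancel. Letting $N\to\infty$, we obtain
\begin{equation}\label{IBP}
\D(t)=\wt\mm(t)-\sum_N(y(t),P_Nz(t))_{H^1},\qquad \wt\mm(t)=\int_0^t(y,-i\phi\,dW)_{H^1}.
\end{equation}
Since $\phi$ is bounded from $L^2$ to $H^1$, we have $\frac d{dt}\jb{\wt\mm}\les\Lambda$. Since $\phi\in\HS(L^2;H^{3/4})$, we also have
\begin{equation}\label{triv}
|(y(t),P_Nz(t))_{H^1}|\le C_\omega N^{\frac14}\Lambda(t)^{\frac12},\qquad t<\min(T,T^*).
\end{equation}
Let $L(t)$ be the least dyadic number that is at least $\Lambda(t)+\|z\|_{C([0,T];W^{1,6})}^6$. Put $\delta=\min\big(\frac18,\frac14(\alpha-\frac94)\big)$.

\begin{proposition}\label{PROP:3d}
Almost surely, there is $N_0$ such that, for all $N\ge N_0$ and $t<\min(T,T^*)$,
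\[
|(y(t),P_Nz(t))_{H^1}|\le N^{-\delta}L(t).
\]
\end{proposition}

Assume this for the moment. After increasing $N_0$, the terms with $N\ge N_0$ in \eqref{IBP} contribute at most $\frac14\Lambda+C_\omega$. By \eqref{triv} and Young's inequality, so do the others. Hence \eqref{crit} holds, and Theorem \ref{THM2}\,(ii) follows.

\begin{proof}[Proof of Proposition \ref{PROP:3d}]
If $L(t)>N$, the claim follows from \eqref{triv}. So we fix a large $N$ and a dyadic $L\le N$, and consider $(t,\omega)$ with $L(t)=L$. All implicit constants below are deterministic and may depend on $T$.

\smallskip\noindent
\emph{Step 1: the noise.} With $\wt P_N=P_{N/2}+P_N+P_{2N}$, set
\[
Z(t)=(1-\Delta)\wt P_NS(-t)z(t),\qquad g_t=S(-t)P_Ny(t).
\]
Then $Z$ is an $L^2$-valued Gaussian martingale, and
\begin{equation}\label{gt}
(y(t),P_Nz(t))_{H^1}=(g_t,Z(t)),\qquad\|g_t\|_{L^2}\les N^{-1}L^{\frac12}.
\end{equation}
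Recall the local smoothing estimate $\|\jb{x}^{-b}|\nb|^{1/2}S(t)f\|_{L^2_{t,x}}\les\|f\|_{L^2}$ for $b>\frac12$; see \cite{BK}. For deterministic $g$, it gives
\begin{equation}\label{G1}
\E(g,Z(T))^2=\int_0^T\|\phi^*S(t')(1-\Delta)\wt P_Ng\|_{L^2}^2dt'\les N^{3-2\alpha}\|g\|_{L^2}^2.
\end{equation}

Let $\mathcal P_0=P_N$ and $\mathcal P_j=N\partial_j\Delta^{-1}P_N$ for $j=1,2,3$. These have symbols $\mu_j(\xi/N)$ with $\mu_j\in C_c^\infty$. By \eqref{var} and Minkowski's inequality, $\mathcal P_j^*S(t')Z(T)(x)$ has standard deviation $\les N^{3-\alpha}\jb{x}^{-1}$. Define
\[
\|\theta\|_*=N^{-\frac34}\|\theta\|_{L^\infty}+N^{-1}\|\theta\|_{L^6}+\|\theta\|_{L^6(|x|>N^2)}.
\]
Using Bernstein's inequality for the first term, we get, for any $\eps>0$,
\begin{equation}\label{G2}
\E\|\mathcal P_j^*S(t')Z(T)\|_*\les N^{\frac94-\alpha+\eps}.
\end{equation}

\smallskip\noindent
\emph{Step 2: heavy and light cells.} Let $v_N=P_{\le N}v$, $\bw=(v-v_N,N^{-1}\nb v_N)$, and $U=|v|+|v_N|+|z|$. Since $v=u-z$, on $[0,t]$ we have
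\begin{equation}\label{wb}
\|U\|_{L^6}+\|\bw\|_{L^6}+\|\nb z\|_{L^6}\les L^{\frac16},\qquad N\|\bw\|_{L^2}+\|\nb\bw\|_{L^2}\les L^{\frac12}.
\end{equation}
On $[0,t]$, set
\[
F_0=\N(u)-\N(v_N+z),\qquad F_j=N^{-1}\partial_j\N(v_N+z)\quad(j=1,2,3),
\]
and extend $\bF=(F_0,\dots,F_3)$ by zero. Then $P_N\N(u)=\sum_j\mathcal P_jF_j$, and hence
\begin{gather}
g_t=\mathcal T\bF:=-i\sum_{j=0}^3\int_0^TS(-t')\mathcal P_jF_j(t')dt',\notag\\
|\bF|\les U^4\big(|\bw|+N^{-1}|\nb z|\big),\qquad\|\bF\|_{L^{6/5}}\les L^{\frac56}.\label{Fb}
\end{gather}

Tile space-time by a fixed grid of cells $I\times Q$, where $|I|=N^{-2}$ and $Q$ is a cube of side $N^{-1}$. Choose smooth $\chi_Q\ge\mathbf 1_Q$ with $\sum_Q\chi_Q\les1$ and $\sum_Q|\nb\chi_Q|\les N$. We have $\partial_t\bw=i\Delta\bw-i\mathcal Q\N(u)$, where $\mathcal Q=(1-P_{\le N},N^{-1}\nb P_{\le N})$ is bounded on $L^{6/5}$ uniformly in $N$. By \eqref{wb},
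\[
\sum_Q\bigg|\frac d{dt}\int\chi_Q|\bw|^2dx\bigg|\les N\|\bw\|_{L^2}\|\nb\bw\|_{L^2}+\|\bw\|_{L^6}\|u\|_{L^6}^5\les L.
\]
Therefore, for each $I$ meeting $[0,t]$,
\[
\sum_Q\sup_{I\cap[0,t]}\|\bw\|_{L^2(Q)}^2\les N^{-2}L.
\]
Among the cells meeting $[0,t]\times\{|x|\le N^2\}$, call $I\times Q$ \emph{heavy} if this supremum exceeds $N^{-7/2}$, and \emph{light} otherwise. There are at most $\mathfrak n=CLN^{7/2}$ heavy cells.

Put $e_Q=N^2\|\bw\|_{L^2(Q)}^2+\|\nb\bw\|_{L^2(Q)}^2$, so that $\sum_Qe_Q\les L$ at each time. In a light cell, H\"older's and Sobolev's inequalities give
\[
\|\bw\|_{L^3(Q)}^3\les\|\bw\|_{L^2(Q)}^{\frac32}e_Q^{\frac34}\le N^{-\frac74}N^{-\frac12}e_Q.
\]
So, at each time, the $L^1$-norm of $U^4|\bw|$ on the light cubes is $\les L^{2/3}(N^{-9/4}L)^{1/3}=N^{-3/4}L$. Write $\bF=\bF^{\rm h}+\bF'$, where $\bF^{\rm h}$ is the restriction to the heavy cells. Together with \eqref{wb} and \eqref{Fb}, we obtain
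\begin{equation}\label{light}
\int|\bF'(t')||\theta|\,dx\le CL\|\theta\|_*\qquad\text{for all $\theta$ and almost all $t'$}.
\end{equation}

\smallskip\noindent
\emph{Step 3: a deterministic set containing $g_t$.} Let $\RR$ consist of all functions $\mathcal T\bF'+f$, where $\bF'\in L^\infty_tL^{6/5}_x$ is any function satisfying \eqref{light} and $\|f\|_{L^2}\le N^{-2}$. This set is bounded in $L^2$. By \eqref{G2} and $\E\|Z(T)\|_{L^2}\les N^{5/4}$,
\begin{equation}\label{Rb}
\E\sup_{g\in\RR}|(g,Z(T))|\les LN^{\frac94-\alpha+\eps}+N^{-\frac34}.
\end{equation}

The contribution of a heavy cell with corner $(t_c,x_c)$ to the Fourier transform of $\mathcal T\bF^{\rm h}$ is a constant multiple of
\[
\sum_j\mu_j(\xi/N)e^{it_c|\xi|^2-ix_c\cdot\xi}\iint_{I\times Q}e^{i(t'-t_c)|\xi|^2-i(x-x_c)\cdot\xi}F_j(t',x)\,dxdt'.
\]
The phase inside the integral is $O(1)$. Replace its exponential by the Taylor polynomial of order $\nu=\lceil\log N\rceil$. The error $C^\nu/\nu!$ decays faster than any power of $N$, while $\|\bF^{\rm h}\|_{L^1_{t,x}}\les N^2$ by \eqref{Fb}. So, for large $N$, $\mathcal T\bF^{\rm h}$ lies within $L^2$-distance $N^{-2}$ of the complex span of the functions with Fourier transforms
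\[
\mu_j(\xi/N)\,\xi^\gamma e^{it_c|\xi|^2-ix_c\cdot\xi},\qquad 0\le j\le3,\quad|\gamma|\le2\nu,\quad c\text{ heavy}.
\]
This span has dimension $\les\mathfrak n(\log N)^3$ and depends only on the set of heavy cells. That set is chosen among $O(N^{11})$ cells, so the possible spans $H_1,\dots,H_J$ satisfy $\log J\les\mathfrak n\log N$. By \eqref{gt}, $g_t$ belongs to the deterministic set
\[
\G_{N,L}=\Big\{g\in\bigcup_{i\le J}(H_i+\RR):\ \|g\|_{L^2}\le CN^{-1}L^{\frac12}\Big\}.
\]

\smallskip\noindent
\emph{Step 4: conclusion.} By \eqref{G1}, Lemma \ref{LEM:width} applies with $\varsigma\les N^{\frac12-\alpha}L^{\frac12}$. Note that $\varsigma\sqrt{\mathfrak n}\les LN^{\frac94-\alpha}$. With \eqref{Rb}, we obtain
\[
\E\sup_{g\in\G_{N,L}}|(g,Z(T))|\les LN^{-2\delta}.
\]
The process $t\mapsto\sup_{g\in\G_{N,L}}|(g,Z(t))|$ is a submartingale. By Doob's inequality, it exceeds $LN^{-\delta}$ somewhere on $[0,T]$ with probability $\les N^{-\delta}$. This is summable over dyadic $L\le N$ and dyadic $N$. The Borel--Cantelli lemma and \eqref{gt} complete the proof.
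\end{proof}

\section{Generic noises}

\begin{proof}[Proof of Theorem \ref{THM3}]
We may assume that $s<k$. If $k=1$, choose $\sigma<s$. By Lemmas \ref{LEM:Psi}\,(ii) and \ref{LEM:LWP}\,(i), \eqref{SNLS} has a unique maximal solution for every $\phi\in\HS(L^2;H^s)$.

Fix $\phi_0\in\HS(L^2;H^k)$ and $j\in\mathbb N$. For $\|u_0\|_{H^k}\le j$, let $w$ be the global solution with noise $\phi_0\xi$, and let $\Psi_0$ be its stochastic convolution. Combine Propositions \ref{PROP:crit} and \ref{PROP:cond} with Lemmas \ref{LEM:LWP}\,(ii) and \ref{LEM:Psi}\,(i). This gives $A=A(\phi_0,j)$, independent of $u_0$, such that
\[
P\big(\|w\|_{V([0,j])}>A\big)\le\tfrac1{2j}.
\]
By Lemma \ref{LEM:Psi}\,(ii), there is an open ball $\mathcal B(\phi_0,j)$ in $\HS(L^2;H^s)$, centered at $\phi_0$, on which
\[
P\big(\|\Psi-\Psi_0\|_{X([0,j])}>\eps_0(A)\big)\le\tfrac1{2j}.
\]
Outside these two events, Lemma \ref{LEM:pert} with $g=\Psi-\Psi_0$ and the blowup alternative give $T^*>j$. Thus $P(T^*\le j)\le\frac1j$ for all $\phi\in\mathcal B(\phi_0,j)$ and $\|u_0\|_{H^k}\le j$.

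The set $\mathcal O=\bigcap_j\bigcup_{\phi_0}\mathcal B(\phi_0,j)$ is a $G_\delta$ and contains the dense subspace $\HS(L^2;H^k)$. For $\phi\in\mathcal O$ and any $u_0\in H^k$, letting $j\to\infty$ shows that $T^*=\infty$ almost surely.
\end{proof}

\appendix

\section{On the application of Ito's lemma}\label{SEC:A}

We prove Lemma \ref{LEM:Ito}. We regularize the solution and not the equation, so that only continuity of $\N'$ is needed.

Let $\phi_1=\phi$ in case (A) and $\phi_1=0$ in case (B). When $k=1$, the function $\kappa=\sum_n|\phi e_n|^2$ belongs to $L^{\frac{p+1}2}$. In case (A), this is Sobolev's inequality. In case (B), $\kappa\in L^1\cap L^\infty$, because the kernel of $\jb{\nb}^{-\alpha}$ is in $L^2$ for $\alpha>\frac d2$.

We work up to the stopping time $\min(T,\tau_j)$. Set $F=\N(u)$, $u_N=P_{\le N}u$, and $v_N=P_{\le N}v$. Then $u_N$ and $v_N$ are Ito processes in $H^1$, with
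\begin{align*}
du_N&=i(\Delta u_N-P_{\le N}F)dt-iP_{\le N}\phi\,dW,\\
dv_N&=i(\Delta v_N-P_{\le N}F)dt-iP_{\le N}\phi_1dW.
\end{align*}
Apply Ito's lemma \cite{DZ} to the $C^2$ functional $\frac12\|v_N\|_{H^k}^2+\frac k{p+1}\|u_N\|_{L^{p+1}}^{p+1}$. The first order drift is
\begin{equation}\label{drift}
(v_N,-iP_{\le N}F)_{H^k}+k(\nb u_N,i\nb\N(u_N))+k(\N(u_N),-iP_{\le N}F).
\end{equation}

By Lemma \ref{LEM:LWP}\,(ii), $u_N\to u$ and $v_N\to v$ in $L^aW^{k,\rho}$. Also $u_N\to u$ in $L^qL^r$. By \eqref{exp} and the continuity of $\N'$, both $P_{\le N}F$ and $\N(u_N)$ converge to $F$ in $L^{a'}W^{k,\rho'}$. When $k=1$, Lemmas \ref{LEM:LWP}\,(ii) and \ref{LEM:Psi} with Sobolev's inequality give $u\in L^{2p}_{t,x}$. So the last term in \eqref{drift} converges in $L^1_t$ to $(F,-iF)=0$. Since $(u,iF)=0$, the drift converges in $L^1_t$ to
\[
(v,-iF)_{H^k}+(u,iF)_{H^k}=(z,iF)_{H^k}.
\]

Next, $v\in C_tH^k$, and $u\in C_tL^{p+1}$ when $k=1$. By Minkowski's and H\"older's inequalities,
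\[
\sum_n\Big|\int f\,\overline{\phi e_n}\,dx\Big|^2\le\|f\|_{L^{(p+1)/p}}^2\|\kappa\|_{L^{(p+1)/2}}.
\]
Hence the stochastic integrands converge almost surely in $L^2_t\ell^2_n$, and the stochastic integrals converge in probability to
\[
\mm(t)=\int_0^t(v,-i\phi_1dW)_{H^k}+k\int_0^t(F,-i\phi\,dW).
\]
The same inequality gives $\frac d{dt}\jb{\mm}\les\Lambda+\Lambda^{\frac{2p}{p+1}}\les\Lambda^2$. Finally, when $k=1$ we have $(P_{\le N}\phi e_n)_n\to(\phi e_n)_n$ in $L^{p+1}(\R^d;\ell^2)$. So the Ito correction converges to
\[
\mathfrak q=\|\phi_1\|_{\HS(L^2;H^k)}^2+k\,\frac{p+1}2\int|u|^{p-1}\kappa\,dx\les\Lambda.
\]
Letting $j,T\to\infty$ proves Lemma \ref{LEM:Ito}. \qed

\end{document}
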